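\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\begin{document}
\title{The size of spanning surfaces in the four-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct knots $K_n$, drawn with $O(n^3\log n)$ line segments and of
four-genus $8n+4$, such that every locally flat PL surface in the upper
half of $\RR^4$ that realizes this genus has at least $2^{cn}$ triangles.
The bound holds no matter which polygon is used to represent the knot.
\end{abstract}

\maketitle

\section{Introduction.}

Let $K$ be a knot in $\RR^3$, and regard $\RR^3$ as the boundary of the
half-space $\RR^4_+$. By a {\em spanning surface} for $K$ we mean a compact,
connected, oriented, locally flat surface, properly embedded in $\RR^4_+$,
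with boundary $K$. The least genus of a PL spanning surface is the
{\em four-genus} $g_4(K)$. How many flat triangles does it take to realize
the four-genus, compared with the number of segments it takes to draw the
knot? Theorem~\ref{main} shows that no polynomial bound is possible. It gives
a constant $c>0$ and knots $K_n$ with the following properties.
\begin{itemize}
\item The knot $K_n$ has four-genus $8n+4$, and is represented by a polygon
with $O(n^3\log n)$ edges.
\item Every PL spanning surface of genus $8n+4$, for every polygon
representing $K_n$, has at least $2^{cn}$ triangles.
\end{itemize}

The model for this result is the theorem of Hass, Snoeyink and Thurston
\cite{HST}, who found unknotted polygons whose spanning disks in $\RR^3$ are
exponentially large. Their complexity belongs to the position of the curve.
It disappears if the polygon is redrawn, and their curves are untied by a
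linear number of Reidemeister moves. The complexity found here belongs to the
knot type.

Upper bounds for the four-genus are obtained in practice by searching for
surfaces, and such searches are now carried out on a large scale
\cite{DG},\cite{DHJM}. Our examples show that any method that writes down a PL
surface of least genus must sometimes produce an output of superpolynomial
size. This remains true if the genus is allowed to miss the minimum by a
fixed small power of the size of the input (Corollary~\ref{gap}).

With no restriction on the genus, a polygon with $N$ edges is spanned by
$O(N^2)$ triangles \cite{HL}. For surfaces of least genus we know of no
computable upper bound, and of no earlier superpolynomial lower bound for
knots. The closest results that we know concern other problems. De Mesmay,
Rieck, Sedgwick and Tancer \cite{MRST} proved that the four-ball Euler
characteristic of links is NP-hard. Freedman and Krushkal \cite{FK} gave
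exponential lower bounds for embeddings of complexes, and Lishak and
Nabutovsky \cite{LN} gave non-elementary lower bounds for untying trivial
2-knots. Our bound is exponential in the genus, and is
$\exp(N^{1/3-o(1)})$ in terms of the number $N$ of edges. We do not obtain a
result for slice disks.

The proof shows that a surface of least genus has to wind around itself a
Fibonacci number of times. Its ingredients have several sources. Twisting a
summand of a knot about a meridian multiplies its Alexander module by $t$, and
for the use of this on slice disks see \cite{MM}. Bounding the four-genus by
tying in knots of large signature goes back to Gilmer \cite{Gilmer}. We use
the $L^2$ form of this method, due to Cochran, Orr and Teichner \cite{COT},
Cha \cite{Cha08},\cite{Cha14}, and Cha and Orr \cite{CO}. Independence of the
polygon comes from normal surface theory, by way of Lackenby's parallelity
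bundles \cite{Lackenby}.

We construct surfaces smoothly in $B^4=\RR^4_+\cup\{\infty\}$ and then
triangulate them, as the smooth and PL four-genus agree. The lower bound on
the genus also holds for topologically locally flat surfaces.

\section{Construction of $K_n$}
\label{construct}

Fix $n\ge1$ and put $m=4n+1$. For $0\le i<m$ let $\epsilon_i=1$ if $i=2n$, and
$\epsilon_i=0$ otherwise. Let $O\subset S^3$ be the $z$-axis together with
$\infty$. Cylindrical coordinates identify $S^3\setminus O$ with
$S^1\times\Pi$, where $S^1=\RR/\ZZ$ and $\Pi=\{(r,z):r>0\}$. We orient $O$ so
that the $S^1$ factor is a positive meridian.

We begin with a graph in $\Pi$. Place vertices $v_j=(2+(-1)^j,\,j)$ in a
zigzag, for $0\le j\le m+2$, and draw the segments
$$
a_i=v_iv_{i+1},\qquad b_i=v_{i+1}v_{i+3},\qquad 0\le i<m .
$$
These have disjoint interiors. Add a vertex $w_i$ at the midpoint of $a_i$ and
a vertex $w_i'$ at the midpoint of $b_i$. Enlarge each vertex $v$ to a small
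disk $D_v$, and replace each half of each segment by three parallel edges.
Number the three by $k=0,1,2$ from left to right, as seen when traveling along
$a_i$ or $b_i$ toward $v_{i+1}$. The result is a connected plane graph $G$
with
$$
V=3m+3
$$
vertices and $12m$ edges.

Direct each edge from its $v$ end to its $w$ end. We give each edge $e$ an
integer $\tau(e)$, called its {\em twist}, and group the edges into $6m$
{\em pairs}, as follows.
\begin{enumerate}
\item[(I)] The $k$th edge $v_iw_i$ has twist $k$. It is paired with the $k$th
edge $v_{i+1}w_i'$, which has twist $k$.
\item[(II)] The $k$th edge $v_{i+1}w_i$ has twist $k$. It is paired with the
$k$th edge $v_{i+3}w_i'$, which has twist $k+\epsilon_i$.
\end{enumerate}

Let $O_v=\{0\}\times\partial D_v$, oriented counterclockwise. Then
$L=O\cup\bigcup_vO_v$ is an unlink. We fuse it into a knot. Let
$Y=6_1\#{-6_1}$, where the minus sign denotes the reversed mirror image. Since
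$6_1$ has two bridges, $Y$ is obtained from a two-component unlink by one
band. Choose disjoint balls, one for each $v$, each a thin neighborhood of
$\{0\}\times D_v$ and an arc joining it to $O$. Inside each ball join $O_v$ to
$O$ by a copy of this band, respecting orientations. The resulting knot $R$ is
the connected sum of $V$ copies of $Y$.

Next we choose disjoint {\em boxes}, each a ball meeting $R$ in two parallel,
oppositely oriented strands. There is a small box across the band of each
vertex $v$, and we let $\beta_v$ be the curve on this box that encircles the
band. There is also a box for each edge $e=vw$. Prolong $e$ slightly into
$D_v$ and $D_w$, and thicken it to a narrow rectangle $N_e\subset\Pi$. Choose
$\theta_e:N_e\to\RR$ equal to $0$ near $D_v$ and to $\tau(e)$ near $D_w$. For
small $\delta$, the box is
$$
C_e=\{(\theta_e(q)+s,\,q):\ q\in N_e,\ |s|\le\delta\}\subset S^1\times\Pi .
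$$
It contains a short arc of $O_v$, winds $\tau(e)$ times around the axis, and
then contains a short arc of $O_w$. The part of $C_e$ lying over the prolonged
edge is a disk, whose boundary $\eta_e$ encircles the two arcs. By general
position the bands miss the boxes $C_e$.

To {\em tie} a box in a knot $J$ is to tie its two strands together in $J$,
with zero framing. In the exterior of $R$, this replaces a neighborhood of the
encircling curve by the exterior $E_J$ of $J$. Let $T$ be the right-handed
trefoil and $T_p$ its $(p,1)$-cable. Put
$$
h=10^9V,\qquad J_0=hT,\qquad J_p=h\,(T_p\#{-T}),
$$
where multiples denote connected sums. Assign the first $6m$ odd primes to the
$6m$ pairs of edges. The knot $K_n$ is obtained from $R$ as follows. Tie the
box on each band in $J_0$. For each pair $\{e,e'\}$, with prime $p$, tie $C_e$
in $J_p$ and $C_{e'}$ in its mirror image.

We can now state the result in full.

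\begin{theorem}
\label{main}
There are constants $c,C>0$ such that for every $n\ge1$,
\begin{enumerate}
\item $K_n$ is represented by a polygon with at most $Cn^3\log(n+1)$ edges.
\item The smooth and topological four-genus of $K_n$ both equal $8n+4$.
\item Every PL spanning surface of genus $8n+4$ whose boundary has the knot
type of $K_n$ contains at least $2^{cn}$ triangles.
\end{enumerate}
\end{theorem}

In \S\ref{std} we build a {\em standard spanning surface} of genus
$2m+2=8n+4$. In \S\ref{alex} we show that no spanning surface has smaller
genus, and that the Alexander module of any surface of this genus contains
two elements whose ratio has exponentially many digits. In \S\ref{comb} we
bound this number of digits by a polynomial in the number of triangles.

\section{Construction of a standard spanning surface}
\label{std}

The unknot $O$ bounds the disk $\Delta_O=(\text{$z$-axis})\times[0,\infty)
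\cup\{\infty\}$ in $B^4$, whose complement is $S^1\times\Pi\times[0,\infty)$.
Most of our surface will be the graph of a circle-valued function on a subset
of the 3-dimensional space $\Pi\times[0,\infty)$.

\begin{lemma}
\label{complex}
There is a 2-complex $Z$ embedded in $\Pi\times[0,\infty)$, meeting
$\Pi\times\{0\}$ in the circles $\partial D_v$ and the edges of $G$, that is
the union of the following pieces.
\begin{enumerate}
\item A connected planar surface $Q$ bounded by the circles
$\partial D_{v_j}$, and annuli $U_i$ bounded by
$\partial D_{w_i}\cup\partial D_{w_i'}$. These are disjoint, and each of
them, capped off by its disks $D_v$, bounds a ball.
\item For each pair $\{e,e'\}$, a rectangle having $e$ and $e'$ as opposite
sides, a third side on $Q$, and a fourth on the corresponding $U_i$. The
rectangles are disjoint, and meet the surfaces in (1) only along these sides.
\end{enumerate}
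\end{lemma}
{\bf Proof:}
At first we use only the disks $D_j=D_{v_j}$ and the undivided segments
$a_i,b_i$. The directions from $v_j$ toward $v_{j-2},v_{j-1},v_{j+1},v_{j+2}$
mark four points of $\partial D_j$, in this cyclic order. (Near the two ends,
continue the zigzag to define all four.) So there is an orientation-reversing
diffeomorphism $\varphi_j$ of $D_j$ that exchanges the second and fourth
points and fixes the other two.

Take a 3-ball whose boundary contains a second copy of $\Pi$, with copies
$D_j',a_i',b_i'$ of the disks and segments. Attach it to $\Pi\times[0,1]$ by
gluing $D_j'$ to $D_j\times\{1\}$ with $\varphi_j$. All the $\varphi_j$
reverse orientation, so the resulting 3-manifold is orientable. On its upper
boundary the segments join up into disjoint simple closed curves $\gamma_i$,
which run
$$
v_i\ \xrightarrow{\ a_i\ }\ v_{i+1}\ \xrightarrow{\ b_i'\ }\ v_{i+3}\
\xrightarrow{\ b_i\ }\ v_{i+1}\ \xrightarrow{\ a_i'\ }\ v_i .
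$$
Attach a 2-handle along each $\gamma_i$.

The disks $D_j\times\{1\}$ are cocores of 1-handles. The curve $\gamma_i$
crosses $\partial D_{i+3}$ exactly once, and misses $D_j$ for $j>i+3$. We can
therefore cancel the 2-handle on $\gamma_i$ against the 1-handle at
$D_{i+3}$, in the order $i=m-1,\dots,0$. What remains is $\Pi\times[0,1]$ with
a ball attached along $D_0,D_1,D_2$, that is, with two orientable 1-handles.
Hence the whole manifold embeds in $\Pi\times[0,\infty)$, by a map that is the
identity on $\Pi\times\{0\}$.

Let $Q$ be the boundary of the ball with the disks $D_j'$ removed, extended
down by the cylinders $\partial D_j\times[0,1]$. The core of the $i$th
2-handle, extended down by $(a_i\cup b_i)\times[0,1]$, is a rectangle with
opposite sides $a_i$ and $b_i$. Its other sides $a_i'$ and $b_i'$ lie on $Q$.
Join $w_i$ to $w_i'$ by an arc in this rectangle, and let $U_i$ be a thin tube
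around the arc. Deleting the inside of the tube leaves two rectangles. The one
containing $a_i'$ joins $v_iw_i$ to $v_{i+1}w_i'$, and the one containing
$b_i'$ joins $v_{i+1}w_i$ to $v_{i+3}w_i'$. Replace each by three parallel
copies. Since $\gamma_i$ runs along both $a_i$ and $b_i$ toward $v_{i+1}$,
these copies join edges with the same number $k$.
$~~~\qed$

\begin{lemma}
\label{upper}
The knot $K_n$ has a smooth spanning surface of genus $2m+2$.
\end{lemma}
{\bf Proof:}
Define integers by $\kappa_0=\kappa_1=\kappa_2=0$ and
$$
\kappa_{i+3}=2\kappa_{i+1}-\kappa_i-\epsilon_i .
$$
Choose a real function on $Q$ that equals $\kappa_j$ on $\partial D_{v_j}$.
Choose a real function on $U_i$ that equals $0$ on $\partial D_{w_i}$ and
$\kappa_{i+1}-\kappa_i$ on $\partial D_{w_i'}$. On each edge $e$ take
$\theta_e$. Modulo $\ZZ$ these functions fit together to give a map $\theta$
to $S^1$. Its degrees around the boundaries of rectangles of types (I) and
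(II) are
\begin{align*}
k+(\kappa_{i+1}-\kappa_i)-k+(\kappa_i-\kappa_{i+1})&=0,\\
k+(\kappa_{i+1}-\kappa_i)-(k+\epsilon_i)+(\kappa_{i+1}-\kappa_{i+3})&=0 .
\end{align*}
So $\theta$ extends over $Z$. It then extends smoothly over a neighborhood of
$Z$, agreeing with $\theta_e$ on each $N_e$.

Let $\Sigma$ be the union of $\Delta_O$ and the graph of $\theta$ over
$Q\cup\bigcup U_i$. It is embedded and has boundary $L$. By
Lemma~\ref{complex}(1) it can be oriented compatibly with $L$.

Consider the rectangle of a pair $\{e,e'\}$. Prolong it slightly across $Q$
and $U_i$, thicken it in the normal direction, take the graph of $\theta$, and
thicken this by $\delta$ in the $S^1$ direction. We obtain a product
$C_e\times[0,1]$ in $B^4$ whose ends are $C_e$ and $C_{e'}$. It meets $\Sigma$
in the product of the two strands with $[0,1]$. Tie every slice
$C_e\times\{s\}$ in $J_p$, in the same way. The two ends receive opposite
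orientations from $S^3$, so this ties $C_e$ in $J_p$ and $C_{e'}$ in its
mirror image. The products for different pairs are disjoint, and the
topological type of $\Sigma$ is unchanged.

Finally add the $V$ bands, each tied in $J_0$, in an outer collar of $S^3$.
The result is an oriented surface with boundary $K_n$ and no closed
components. Its Euler characteristic is
$$
\chi(\Delta_O)+\chi(Q)-V=1-(m+1)-(3m+3)=1-2(2m+2). \qquad\qed
$$

\section{The Alexander module of a spanning surface}
\label{alex}

Write $\Lambda=\QQ[t^{\pm1}]$, and let $\Delta=(t-2)(2t-1)$ be the Alexander
polynomial of $6_1$. For a knot $J$, let $M_J$ be the manifold obtained by
zero surgery. Let $M=M_{K_n}$, and let $A=H_1(M;\Lambda)$ be the rational
Alexander module of $K_n$. A curve of linking number zero with $K_n$ has a
class in $A$, defined up to $\pm t^k$, which we denote by the same letter.

\begin{lemma}
\label{module}
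The module $A$ is free over $\Lambda/(\Delta)$, with a basis consisting of
elements $x_v$ and the classes $\beta_v$, where $v$ runs over the vertices of
$G$. For an edge $e=vw$,
$$
\eta_e\equiv x_v-t^{\tau(e)}x_w
$$
modulo the submodule generated by the classes $\beta_u$.
\end{lemma}
{\bf Proof:}
Tying along curves of linking number zero does not change the Alexander
module, so we may work with $R$. The module of $6_1$ is $\Lambda/(\Delta)$,
and so $A\cong(\Lambda/(\Delta))^{2V}$.

Killing all the $\beta_u$ in $\pi_1(S^3\setminus R)$ gives the group of the
ribbon disk determined by the bands. This is also a quotient of the free group
$\pi_1(S^3\setminus L)$, and a loop that misses $L$ and the bands has the same
image from either group. Take the base point and all connecting paths in the
half-plane $\{\delta\}\times\Pi$. The free group is generated by the meridian
$\mu$ of $O$ and the meridians $\mu_v$ of the $O_v$. Choose $x_v\in A$ mapping
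to the class of $\mu_v\mu^{-1}$ in the module of the disk. The $2V$ elements
$x_v,\beta_v$ generate $A$, and therefore form a basis. Up to orientation, the
curve $\eta_e$ represents $\mu_v\mu^{\tau(e)}\mu_w^{-1}\mu^{-\tau(e)}$, which
gives the formula.
$~~~\qed$

Now let $F$ be any spanning surface for $K_n$, possibly only topologically
locally flat, of genus $g\le V$. Let $W$ be its exterior in $B^4$. Trivialize
the normal bundle of $F$ so that curves on $F$ push off to null-homologous
curves in $W$. Glue the product of $S^1$ and a genus $g$ handlebody to $W$
along $S^1\times F$. This gives the usual 4-manifold $X$, see
\cite[\S5]{Cha08}, with
$$
\partial X=M,\qquad H_1(M)\cong H_1(X)\cong\ZZ,\qquad H_2(X)\cong\ZZ^{2g}.
$$
As $H_1(W)=\ZZ$, the module $H_1(W;\Lambda)$ is torsion and $t-1$ acts on it
invertibly. The curves killed in passing from $W$ to $X$ commute with a
meridian, so they are already zero in this module. Thus
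$H_1(X;\Lambda)=H_1(W;\Lambda)$.

\begin{lemma}
\label{dimension}
For $\lambda=2$ or for $\lambda=1/2$, the image of $A$ in the
$(t-\lambda)$-primary summand $B$ of $H_1(W;\Lambda)$ has dimension at least
$V-g$ over $\QQ$.
\end{lemma}
{\bf Proof:}
Let $P$ be the kernel of $A\to H_1(X;\Lambda)$. It is the image of
$H_2(X,M;\Lambda)$, a module of rank at most $2g$. Let $P_0\subset P$ be the
image of the torsion submodule. Then $P/P_0$ has $2g$ generators and is killed
by $\Delta$, so $\dim P-\dim P_0\le4g$.

For a torsion class $\xi\in H_2(X,M;\Lambda)$, the Blanchfield pairing of
$\partial\xi$ with $x\in A$ equals the linking pairing of $\xi$ with the image
of $x$ in $H_1(X;\Lambda)$. So $P_0$ is orthogonal to $P$. The Blanchfield
pairing is nonsingular, and hence $\dim P+\dim P_0\le\dim A=4V$. Adding the
two inequalities gives $\dim A/P\ge2V-2g$. One of the two eigenspaces of $A/P$
has at least half of this dimension.
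$~~~\qed$

Fix such a $\lambda$ and $B$. On the image of $A$ in $B$, $t$ acts as
multiplication by $\lambda$.

We will use the von Neumann invariant $\rho(M,\phi)$ of a closed oriented
3-manifold and a homomorphism $\phi:\pi_1M\to\Gamma$. For a knot $J$, let
$\rho_d(J)$ be the average of the Levine--Tristram signature
$\sigma_J(\omega)$ over the $d$th roots of unity, and let $\rho_\infty(J)$ be
its average over the circle. We need three published facts.
\begin{enumerate}
\item[(a)] Let $p$ be a prime, and suppose that $\Gamma$ has a finite
subnormal series whose quotients are abelian with no torsion prime to $p$. If
$M=\partial X$ and $\phi$ extends over $X$, then
$|\rho(M,\phi)|\le2\dim H_2(X;\ZZ/p)$. Indeed $\rho$ is the difference of the
$L^2$ and ordinary signatures of $X$, and the second $L^2$ Betti number is at
most $\dim H_2(X;\ZZ/p)$. See \cite[Lemma 6.8]{CO} and
\cite[Theorem 3.11]{Cha14}.
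\item[(b)] Let $K$ be obtained from $R$ by tying knots $J^{(i)}$ along curves
$\alpha_i$, and let $\phi$ factor through the natural map
$\pi_1M_K\to\pi_1M_R$. If $\phi(\alpha_i)$ has order $d_i\le\infty$, then
$$
\rho(M_K,\phi)=\rho(M_R,\phi)+\sum_i\rho_{d_i}(J^{(i)}).
$$
See \cite[Lemma 2.3]{CHL} and \cite[Lemma 8.7]{CO}, or the account in
\cite[\S4]{CMP}.
\item[(c)] For every $\phi$, $|\rho(M_R,\phi)|$ is at most $69713280$ times
the crossing number of $R$ \cite[Theorem 1.9]{Cha16}.
\end{enumerate}

The trefoil has $\sigma_T(e^{2\pi is})=-2$ for $1/6<s<5/6$, and signature zero
on the complementary open arc. Also $\sigma_{T_p}(\omega)=\sigma_T(\omega^p)$
by \cite{Litherland}. It follows that for an odd prime $p$,
\begin{equation}
\label{values}
\begin{gathered}
\rho_\infty(J_0)=-\tfrac43h,\qquad |\rho_p(J_p)|=h\,|\rho_p(T)|\ge h,\\
\rho_d(J_p)=0\quad\text{if $d=\infty$ or $p\nmid d$}.
\end{gathered}
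\end{equation}
Knots that are seen in this way by only one prime were used in \cite{Cha14}.
Here they let us examine the pairs of edges one at a time.

\begin{lemma}
\label{parallel}
In $B$ we have $\beta_v=0$ for every $v$, and $\QQ\eta_e=\QQ\eta_{e'}$ for
every pair $\{e,e'\}$.
\end{lemma}
{\bf Proof:}
Let $\bar B$ be a quotient of $B$ by a $\ZZ[t^{\pm1}]$-submodule, with no
torsion prime to $p$. There is a homomorphism $\pi_1X\to\bar B\rtimes\ZZ$. Its
target is metabelian, and the group of each inserted knot exterior lies in the
commutator subgroup of $\pi_1M$. So on $\pi_1M$ it factors through $\pi_1M_R$.
The knot $R$ has at most $12V$ crossings. Facts (a), (b) and (c) give
\begin{equation}
\label{budget}
\Bigl|\sum_i\rho_{d_i}(J^{(i)})\Bigr|\le4g+69713280\cdot12V<h ,
\end{equation}
where the sum is over all boxes and $d_i$ is the order in $\bar B$ of the
encircling curve.

First take $\bar B=B$. Every $d_i$ is $1$ or $\infty$. By (\ref{values}) the
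boxes of the edges contribute nothing, and each nonzero $\beta_v$ contributes
$-4h/3$. So all the $\beta_v$ vanish.

Now suppose that $\eta_e\ne0$ in $B$, and let $p$ be the prime of the pair
$\{e,e'\}$. Let $\ZZ_{(p)}$ be the ring of rationals with denominator prime to
$p$. It contains $\lambda^{\pm1}$, so we may take
$\bar B=B/p\ZZ_{(p)}\eta_e$. The torsion subgroup of $\bar B$ is the $p$-group
$\QQ\eta_e/p\ZZ_{(p)}\eta_e$. Every $d_i$ is therefore infinite or a power of
$p$, and only $C_e$ and $C_{e'}$ can contribute to the sum. The class $\eta_e$
has order $p$, so $C_e$ contributes at least $h$ in absolute value. By
(\ref{budget}), the contribution of $C_{e'}$ is not zero. Thus the order of
$\eta_{e'}$ is neither $1$ nor $\infty$, which means that $\eta_{e'}$ is a
nonzero element of $\QQ\eta_e$. The same argument applies with $e$ and $e'$
exchanged.
$~~~\qed$

The edges were taken in threes for the sake of the next observation.

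\begin{lemma}
\label{three}
Let $x,y,x',y'$ be vectors over $\QQ$, with $x$ and $y$ independent. If
$x'-sy'\in\QQ(x-sy)$ for three distinct rationals $s$, then $x'=rx$ and
$y'=ry$ for some $r\in\QQ$.
\end{lemma}
{\bf Proof:}
Both $x'$ and $y'$ lie in the plane spanned by $x$ and $y$. The endomorphism
$x\mapsto x'$, $y\mapsto y'$ of this plane has three distinct invariant lines,
so it is a scalar.
$~~~\qed$

Write $x_j,y_i,y_i'$ for the images in $B$ of the generators belonging to
$v_j,w_i,w_i'$.

\begin{lemma}
\label{recurrence}
These elements span a space of dimension at most $m+1$. If the dimension is
$m+1$, then every $x_j$ is nonzero, and $x_{j+1}=r_jx_j$ for rationals
$r_0,\dots,r_{m+1}$ satisfying
$$
r_{i+1}\,r_{i+2}=\lambda^{\epsilon_i}r_i,\qquad 0\le i<m .
$$
\end{lemma}
{\bf Proof:}
By Lemmas~\ref{module} and~\ref{parallel}, for $k=0,1,2$,
\begin{align}
\QQ(x_i-\lambda^ky_i)&=\QQ(x_{i+1}-\lambda^ky_i'), \label{I}\\
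\QQ(x_{i+1}-\lambda^ky_i)&=\QQ(x_{i+3}-\lambda^{k+\epsilon_i}y_i').
\label{II}
\end{align}
So $x_{i+1}$ and $y_i'$ lie in the span of $x_i,y_i$, and $x_{i+3}$ lies in
the span of $x_{i+1},y_i$. By induction, everything lies in the span of
$x_0,y_0,\dots,y_{m-1}$.

Suppose that these $m+1$ vectors are independent. If $i<m$ and $x_i$ is a
nonzero multiple of $x_0$, then $x_i$ and $y_i$ are independent.
Equation~(\ref{I}) and Lemma~\ref{three} give $x_{i+1}=r_ix_i$ and
$y_i'=r_iy_i$ with $r_i\ne0$. By induction this holds for every $i<m$.
Equation~(\ref{II}) then shows that $(x_{i+3},\lambda^{\epsilon_i}y_i')$ is a
multiple of $(x_{i+1},y_i)$. The multiplier must be
$\lambda^{\epsilon_i}r_i$, so
$x_{i+3}=\lambda^{\epsilon_i}r_i\,x_{i+1}$. This shows that $x_{m+1}$ and
$x_{m+2}$ are also nonzero multiples of $x_0$, and gives the recurrence.
$~~~\qed$

Let $f_1=f_2=1,\ f_3=2,\dots$ be the Fibonacci numbers.

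\begin{corollary}
\label{digits}
The genus of $F$ is at least $2m+2$. If it equals $2m+2$, then the dimension
in Lemma~\ref{recurrence} is $m+1$. Whenever that dimension is $m+1$, some
$r_j$ has numerator or denominator divisible by $2^{f_n}$.
\end{corollary}
{\bf Proof:}
The $\beta_v$ vanish in $B$, so the space in Lemma~\ref{recurrence} is the
whole image of $A$. By Lemma~\ref{dimension} its dimension is at least
$3m+3-g$. This proves the first two statements.

Let $d_j$ be the 2-adic valuation of $r_j$, with the sign chosen so that
$\lambda$ has valuation $1$. Then
$$
d_{i+1}+d_{i+2}=d_i+\epsilon_i,\qquad 0\le i\le4n .
$$
This recurrence can be run in both directions, and is homogeneous except at
$i=2n$. So the pairs $(d_n,d_{n+1})$ and $(d_{3n+1},d_{3n+2})$ are not both
zero. Choose $j\in\{n,3n+1\}$ with $(d_j,d_{j+1})\ne(0,0)$. The recurrence is
homogeneous for $n$ steps on either side of $j$. If $d_jd_{j+1}\ge0$, running
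it backward gives
$$
|d_{j-n}|=f_{n+1}|d_j|+f_n|d_{j+1}|\ge f_n .
$$
If $d_jd_{j+1}<0$, then the signs alternate going forward, and
$$
|d_{j+n+1}|=f_n|d_j|+f_{n+1}|d_{j+1}|\ge f_n . \qquad\qed
$$

\section{Combinatorial complexity of spanning surfaces for $K_n$}
\label{comb}

It remains to count the edges of $K_n$, and to show that a surface with few
triangles cannot produce the large numbers of Corollary~\ref{digits}.

{\bf Proof of Theorem~\ref{main}:}
Up to translation along the axis, the link $L$, the bands and the boxes are
made of finitely many local patterns, which we choose once for all $n$. They
can be drawn with $O(n)$ segments, closing up the axis far away.

The cable $T_p$ is the closure of a braid on $2p$ strands. This braid is the
$p$-fold parallel of the two-strand braid $\sigma_1^3$, followed by
$(\sigma_1\cdots\sigma_{p-1})^{1-3p}$. It is a product of a bounded number of
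permutation braids and their inverses, each of which can be drawn with $O(p)$
segments. Its writhe is $4p-1$, so correcting the framing of two parallel
copies costs $O(p)$ more. A box can therefore be tied in $J_p$ with $O(hp)$
segments, and in $J_0$ with $O(h)$. There are $O(n)$ boxes, $h=O(n)$, and the
primes are $O(n\log(n+1))$. This proves (1).

Assertion (2) follows from Lemma~\ref{upper} and Corollary~\ref{digits}.

For (3), the polygon is arbitrary, and the curves $\eta_e$ and $\beta_v$ are
not visible in it. We first show that they have short substitutes in any
triangulation. The argument is a form of the annular simplification of
\cite{Lackenby}.

\begin{lemma}
\label{short}
Let $E$ be a knot exterior triangulated with $s$ tetrahedra. Let $S$ be an
incompressible torus in $E$ that bounds the exterior $E_J\subset E$ of a
composite knot. Then some closed edge path of length at most $40s$ is freely
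homotopic to a loop in $E_J$ that is nonzero in $H_1(E_J)$.
\end{lemma}
{\bf Proof:}
In the exterior of a composite knot every essential annulus has meridional
boundary \cite[Lemma 15.26]{BZ}. It follows that $E_J$ contains no properly
embedded M\"obius band. For if the boundary of the band were inessential or
meridional, there would be a projective plane in $S^3$. Otherwise the frontier
of a neighborhood of the band would be boundary-parallel, and $E_J$ would be a
solid torus.

Isotope $S$ to meet the 1-skeleton in as few points as possible. It can then
be taken to be normal. Call a normal disk of $S$ {\em exposed} unless the
piece of $E_J$ adjacent to it in its tetrahedron is a product region between
two parallel normal disks. Each tetrahedron contains at most ten exposed
disks. Let $S_0$ be the union of the closed exposed disks. If some loop in
$S_0$ is nonzero in $H_1(E_J)$, then so is a simple cycle of at most $40s$
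normal arcs. Sliding the corners of this cycle to vertices of the
triangulation gives the required path.

Suppose that there is no such loop. Then $S\setminus S_0$ contains a longitude
$\ell$ of $J$, which we take to miss the 1-skeleton. The product regions form
an $I$-bundle in $E_J$ whose associated $\partial I$-bundle is
$S\setminus S_0$. This $I$-bundle is trivial, since $E_J$ contains no M\"obius
band. So the fibers starting on $\ell$ form an embedded annulus, whose other
boundary curve $\ell'$ lies in a different component of $S\setminus S_0$.

This annulus has longitudinal boundary, and so it is parallel to an annulus in
$S$. The annulus in $S$ joins different components of $S\setminus S_0$. It
therefore contains an exposed disk, and meets the 1-skeleton. The annulus of
fibers misses the 1-skeleton. Exchanging one for the other is an isotopy of
$S$ that reduces the number of intersections, a contradiction.
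$~~~\qed$

Now let $F$ be a PL spanning surface of genus $2m+2$ with $N$ triangles, whose
boundary has the type of $K_n$. Note that $n\le N$. Below, ``polynomial''
means bounded by a polynomial in $N$ that is independent of $n$ and $F$. Call
a rational matrix or vector {\em small} if its dimensions, and the numbers of
digits in its entries, are polynomial. By Cramer's rule, a small system of
linear equations that has a solution has a small solution.

Enclose $F$ in a large 4-dimensional cube with one face in $\RR^3$. Each
triangle of $F$ is cut out by five hyperplanes. These $5N$ hyperplanes divide
the cube into polynomially many convex cells. After three barycentric
subdivisions, the simplices disjoint from $F$ triangulate its exterior $W$.
Those in the boundary of the cube triangulate the exterior $E$ of
$\partial F$, which we identify with the exterior of $K_n$.

A closed polygon with $l$ edges has linking number at most $lN$ with $F$, as
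one sees by coning it to a point in general position. Using a maximal tree, we
obtain a cocycle with polynomial values that represents the generator of
$H^1(W)$. The boundary matrices of $W$ and $E$ over $\Lambda$ then have
entries $0$ or $\pm t^k$, with $|k|$ polynomial. The order of
$H_1(W;\Lambda)$ divides a nonzero minor of one of these matrices, so $B$ is
killed by $(t-\lambda)^D$ for a polynomial $D\ge1$. Put
$\Lambda_D=\Lambda/(t-\lambda)^D$. Then
$$
H_1(W;\Lambda_D)=B,\qquad H_1(E;\Lambda_D)=A_\lambda ,
$$
where $A_\lambda$ is the $\lambda$-eigenspace of $A$. In the basis
$(t-\lambda)^i$ of $\Lambda_D$, the element $t^k$ has coordinates
$\binom ki\lambda^{k-i}$. So the chain complexes of $W$ and $E$ with
coefficients in $\Lambda_D$ are given by small rational matrices.

Each box contributes to $E$ the exterior of a composite knot, whose meridian
is the encircling curve. By Lemma~\ref{module} this curve is nonzero in $A$.
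The boundary torus of the inserted exterior is therefore incompressible, since
otherwise that exterior would lie in a ball in $E$. Lemma~\ref{short} now
gives small 1-cycles $\zeta_e$ and $\zeta_v$ in $C_1(E;\Lambda_D)$, whose
classes in $A_\lambda$ are nonzero rational multiples of $\eta_e$ and
$\beta_v$.

We use these to recover the generators $x_v$. Consider the following linear
system, whose unknowns are 1-cycles $z_v\in C_1(E;\Lambda_D)$ and rationals
$s_e$. For every edge $e=vw$ we require
$$
z_v-\lambda^{\tau(e)}z_w\equiv s_e\zeta_e
$$
modulo boundaries and the span of the cycles $\zeta_u$ of the vertices. For
one chosen edge $e_0$ we require $s_{e_0}=1$. By Lemma~\ref{module}, cycles
representing a common multiple of the $x_v$ give a solution. So there is a
small solution.

In the quotient of $A_\lambda$ by the $\beta_u$, the $x_v$ are independent.
Apply Lemma~\ref{three} there to the three edges joining two adjacent
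vertices. It shows that $([z_v],[z_w])$ is a multiple of $(x_v,x_w)$. Since
$G$ is connected, there is a single rational $\alpha$ with $[z_v]=\alpha x_v$
for all $v$, and $\alpha\ne0$ because $s_{e_0}=1$. The $\beta_u$ vanish in
$B$, so the same equations hold in $B$.

By Lemma~\ref{recurrence} and Corollary~\ref{digits}, it follows that $r_j$ is
the unique rational $r$ for which $z_{v_{j+1}}-rz_{v_j}$ is a boundary in
$C_*(W;\Lambda_D)$. This is again a small linear system, so $r_j$ has
polynomially many digits. But some $r_j$ has at least $f_n$ binary digits.
Hence $f_n\le N^a$ for an absolute constant $a$. Since $N\ge2$ and $f_n$ grows
exponentially, this proves (3).
$~~~\qed$

The conclusion survives if the genus is only required to be close to the
minimum.

\begin{corollary}
\label{gap}
For all $n,q\ge1$ there is a knot of four-genus $q(8n+4)$, represented by a
polygon with $O((qn)^3\log(qn+1))$ edges, such that every PL spanning surface
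of genus less than $q(8n+4)+q$, for any polygon representing the knot, has at
least $2^{cn}$ triangles.
\end{corollary}
{\bf Proof:}
Carry out the construction with $q$ disjoint translates of $G$. Replace $V$ by
$qV$ in the definition of $h$, and give all $6qm$ pairs distinct primes.
Lemma~\ref{upper} gives a surface of genus $q(2m+2)$. Lemmas~\ref{module},
\ref{dimension} and~\ref{parallel} hold with $qV$ in place of $V$. By
Lemma~\ref{recurrence}, each translate spans at most $m+1$ dimensions of $B$,
so the four-genus is $q(2m+2)$. If $g<q(2m+2)+q$, then the image of $A$ in $B$
has dimension at least $qV-g>qm$. Some translate then spans exactly $m+1$
dimensions, and the proof of Theorem~\ref{main}(3) applies to that translate.
$~~~\qed$

\noindent
{\bf Remarks:}
\begin{enumerate}
\item The growth is caused by the single extra twist $\epsilon_{2n}=1$. If all
the $\epsilon_i$ are zero, the recurrence of Lemma~\ref{recurrence} has the
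solution $r_j=1$. With the extra twist, the recurrence for the $d_j$ still has
bounded real solutions. It is the integrality of the valuations that forces
them to be large.

\item Each step of the recurrence costs genus, so the method does not apply to
disks. We do not know whether every slice knot with $N$ edges has a slice disk
of size polynomial in $N$.

\item The standard surface has a short description, in which the integers
$\kappa_j$ are written in binary, much as the disks of \cite{HST} have short
descriptions by normal coordinates. Theorem~\ref{main} rules out explicit PL
surfaces as polynomial certificates for the four-genus. It does not rule out
compressed ones.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BZ} G. Burde and H. Zieschang, {\em Knots}, 2nd ed., de Gruyter,
2003.

\bibitem{Cha08} J. C. Cha, Topological minimal genus and $L^2$-signatures,
{\em Algebr. Geom. Topol.} 8 (2008), 885--909.

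\bibitem{Cha14} J. C. Cha, Amenable $L^2$-theoretic methods and knot
concordance, {\em Int. Math. Res. Not.} (2014), 4768--4803.

\bibitem{Cha16} J. C. Cha, A topological approach to Cheeger--Gromov universal
bounds for von Neumann $\rho$-invariants, {\em Comm. Pure Appl. Math.} 69
(2016), 1154--1209.

\bibitem{CMP} J. C. Cha, A. N. Miller and M. Powell, Two-solvable and
two-bipolar knots with large four-genera, {\em Math. Res. Lett.} 28 (2021),
331--382.

\bibitem{CO} J. C. Cha and K. E. Orr, $L^2$-signatures, homology localization,
and amenable groups, {\em Comm. Pure Appl. Math.} 65 (2012), 790--832.

\bibitem{CHL} T. D. Cochran, S. Harvey and C. Leidy, Knot concordance and
higher-order Blanchfield duality, {\em Geom. Topol.} 13 (2009), 1419--1482.

\bibitem{COT} T. D. Cochran, K. E. Orr and P. Teichner, Knot concordance,
Whitney towers and $L^2$-signatures, {\em Ann. of Math.} 157 (2003), 433--519.

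\bibitem{DHJM} Y. Dai, O. Hayman, A. Juh\'asz and L. Morellato, Computations
of the slice genus and the unknotting number of links via machine learning,
arXiv:2610.10206.

\bibitem{DG} N. M. Dunfield and S. Gong, Ribbon concordances and slice
obstructions: experiments and examples, arXiv:2512.21825.

\bibitem{FK} M. Freedman and V. Krushkal, Geometric complexity of embeddings
in $\RR^d$, {\em Geom. Funct. Anal.} 24 (2014), 1406--1430.

\bibitem{Gilmer} P. M. Gilmer, On the slice genus of knots, {\em Invent.
Math.} 66 (1982), 191--197.

\bibitem{HL} J. Hass and J. C. Lagarias, The minimal number of triangles
needed to span a polygon embedded in $\RR^d$, in {\em Discrete and
Computational Geometry: The Goodman--Pollack Festschrift}, Springer, 2003,
509--526.

\bibitem{HST} J. Hass, J. Snoeyink and W. P. Thurston, The size of spanning
disks for polygonal curves, {\em Discrete Comput. Geom.} 29 (2003), 1--17.

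\bibitem{Lackenby} M. Lackenby, The crossing number of composite knots,
{\em J. Topol.} 2 (2009), 747--768.

\bibitem{LN} B. Lishak and A. Nabutovsky, Complexity of unknotting of trivial
2-knots, arXiv:1510.02773.

\bibitem{Litherland} R. A. Litherland, Signatures of iterated torus knots, in
{\em Topology of Low-Dimensional Manifolds}, Lecture Notes in Math. 722,
Springer, 1979, 71--84.

\bibitem{MM} J. Meier and A. N. Miller, Slice disks modulo local knotting,
arXiv:2503.09870.

\bibitem{MRST} A. de Mesmay, Y. Rieck, E. Sedgwick and M. Tancer, The
unbearable hardness of unknotting, {\em Adv. Math.} 381 (2021), 107648.

\end{thebibliography}

\end{document}
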